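# Absence of radiationless Bloch-oscillating pulses in arrays of nonlinear fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light pulses in an array of coupled Kerr fibers with a transverse index gradient are considered. The frequencies at which a Bloch-oscillating pulse can radiate are known from a phase-matching condition. Here it is proved, without perturbation theory, that the radiation cannot be switched off. For quadratic dispersion no nonzero pulse remains exponentially localized, whatever its power, shape and dependence on the propagation distance, and for all nonzero values of the coupling and the gradient. The same holds for every fourth-order dispersion law whose curvature does not change sign. For third-order dispersion the result is obtained under explicit conditions, which exclude exactly Bloch-periodic pulses at rest for the parameters simulated previously. The proof rests on the fact that the amplitudes of all resonant lines are samples of one analytic function.

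## I. Introduction

A linear variation of the propagation constant across a waveguide array makes light perform Bloch oscillations (BOs) [1,2]. The Kerr effect usually destroys them. Driben *et al.* [3] found that an additional continuous coordinate changes the picture and allows soliton-like packets to survive many Bloch periods. Yulin, Driben and Meier [4] showed that such packets emit a comb of dispersive waves, which with high-order dispersion (HOD) includes the Cherenkov line [5]. They derived the line frequencies perturbatively and confirmed them by simulations.

Phase matching tells where a line may appear, but not whether its amplitude is nonzero. The distinction matters. At special parameters the emission can cancel exactly, which gives an embedded soliton [6], and such solitons exist in a single fiber with third-order dispersion [7]. Whether a Bloch-oscillating pulse can be tuned to be radiationless was left undecided in [3,4]. The present paper shows that it cannot, for the dispersion laws listed below.

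The closest nonexistence results concern Klein–Gordon breathers. They treat small amplitudes, where a Stokes constant has to be nonzero [8,9], or perturbations of the sine-Gordon breather, where infinitely many resonance conditions are exploited together [10,11]. The argument below needs no small parameter and no nondegeneracy assumption. It borrows two ideas from the theory of embedded eigenvalues: complex rotation combined with a uniqueness theorem of Carlson type [12,13], and the passage through superexponential decay [14]. The new ingredient is the interpolation of the Wannier–Stark ladder by Bessel functions of complex order.

The model is that of [4],

$$-i\partial_z\psi_n=\beta(i\partial_t)\psi_n+\sigma(\psi_{n+1}+\psi_{n-1}-2\psi_n)+\alpha|\psi_n|^2\psi_n+\gamma n\psi_n . \tag{1}$$

Here $n\in\mathbb Z$ labels the fibers, $t$ is the retarded time, and $\beta$ is a real polynomial of degree $d\ge2$. The coefficients are real, and $\sigma\gamma\ne0$ throughout. Solutions are continuous functions that satisfy Eq. (1) as distributions.

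A solution is called *radiationless* if, for all $z\ge0$,

$$|\psi_n(z,t)|\le a_ne^{-\eta|t-vz|},\qquad \sum_n a_n^2<\infty, \tag{2}$$

with some real $v$ and some $\eta>0$. The energy $\mathcal E=\sum_n\int|\psi_n|^2dt$ is conserved as long as Eq. (2) holds.

A solution is called *Bloch-periodic* if

$$\psi_n(z+Z,t+vZ)=e^{iKZ}\psi_n(z,t),\qquad Z=2\pi/h,\quad h=|\gamma|/q, \tag{3}$$

with real $K$ and a positive integer $q$. The solitary wave assumed in [4] has this form with $q=1$. For such solutions exponential decay follows from finite energy and duration, in the sense made precise in Appendix C.

## II. Localized pulses without high-order dispersion

For quadratic dispersion no further conditions are needed.

**Theorem 1.** *Let $d=2$.*

*(a) The only radiationless solution of Eq. (1) is zero.*

*(b) For every envelope (2) and every $\mathcal E_0>0$ there is a finite distance $Z_*$ such that no solution of energy $\mathcal E\ge\mathcal E_0$ stays within this envelope on $0\le z\le Z_*$.*

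*(c) There is no nonzero Bloch-periodic solution of finite energy and duration.*

Parts (a) and (b) cover stationary, periodic, quasiperiodic and chaotic pulses alike. The theorem follows from Theorem 2 below and Appendix C.

Coupling, gradient and transverse localization are all necessary. Take $\beta=-\omega^2/2$ and $\alpha>0$. For $\sigma=0$ a single fiber carries the soliton $\psi_s=\kappa\alpha^{-1/2}\,\mathrm{sech}(\kappa t)\,e^{i\kappa^2z/2}$. For $\gamma=0$ there are discrete-continuous light bullets [15]. Without decay in $n$, the stripe $\psi_s\exp[i\gamma nz+2i\sigma(\gamma^{-1}\sin\gamma z-z)]$ is an exact solution.

## III. Resonance condition and the amplitudes of the lines

### A. Wannier–Stark channels

Put $\psi_n=u_n(z,t-vz)$ and $P(\omega)=\beta(\omega)-v\omega-2\sigma$. From now on $t$ is the comoving time. Equation (1) becomes

$$\mathcal Lu_n=\sigma(u_{n+1}+u_{n-1})+\gamma nu_n+f_n,\qquad f_n=\alpha|u_n|^2u_n, \tag{4}$$

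where $\mathcal L=-i\partial_z-P(i\partial_t)$. At fixed $P$, the substitutions $n\to-n$ and $u_n\to(-1)^nu_n$ reverse the signs of $\gamma$ and $\sigma$. We may therefore assume that $-P(\omega)/\gamma\to+\infty$ as $\omega\to+\infty$, and that $\rho=2\sigma/\gamma>0$.

Write $J_\nu=J_\nu(\rho)$ for the Bessel function. The sequences $(J_{m-n})_n$, $m\in\mathbb Z$, form the orthonormal Wannier–Stark basis. In this basis

$$(\mathcal L-\gamma m)c_m=g_m,\qquad c_m=\sum_nJ_{m-n}u_n,\quad g_m=\sum_nJ_{m-n}f_n. \tag{5}$$

A wave $e^{i\lambda z-i\omega t}$ is resonant in channel $m$ when

$$\nu(\lambda,\omega)\equiv\frac{\lambda-P(\omega)}{\gamma}=m. \tag{6}$$

This is the phase-matching condition of [4].

Consider a single source harmonic $f_n(t)e^{i\lambda z}$, and let $\hat f_n(\omega)=\int f_ne^{i\omega t}dt$. At a simple real root of Eq. (6) it emits a wave of amplitude $|F/P'(\omega)|$, where

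$$F(\lambda,\omega)=\sum_nJ_{\nu(\lambda,\omega)-n}\,\hat f_n(\omega). \tag{7}$$

Formula (7) also makes sense for noninteger $\nu$, so one function describes all channels. At complex roots of Eq. (6), the same function gives the amplitudes of the exponential tails of the pulse. We shall show that if all lines are dark, then $F\equiv0$, and the pulse has no tails.

Let $\Lambda=K+h\mathbb Z$ for Bloch-periodic solutions, and $\Lambda=\mathbb R$ otherwise. We need one condition on the linear dispersion.

**(S)** There is a real $\omega_0$ such that every $\omega$ with $P(\omega)\in\Lambda$ and $|\mathrm{Im}\,\omega|\ge\eta$ satisfies

$$|\mathrm{Re}\,\omega-\omega_0|<|\mathrm{Im}\,\omega|\cot(\pi/2d).$$

**Theorem 2.** *Under (S), every radiationless solution with parameters $v,\eta$ is zero. If (S) holds with $\Lambda=\mathbb R$, the conclusion of Theorem 1(b) also holds for envelopes with these parameters.*

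For $d=2$, the nonreal points at which $P$ is real lie on one vertical line. Hence (S) always holds, and Theorem 1 follows.

In the proof we shift the carrier frequency so that $\omega_0=0$. Until Sec. III E we assume that Eqs. (2) and (4) hold for all real $z$. The letter $C$ denotes constants independent of $n,z,t$.

Appendix B establishes the following property of the tails. Let $w_n=(\rho+1)^{|n|}/|n|!$.

**Lemma 1.** *We have $|u_n|\le Cw_n$. There are $\theta\in(\pi/2d,\pi/d)$ and $T,\delta>0$ such that $f_n$ continues analytically in $t$ to the sectors $\pm(T+\Sigma)$, where $\Sigma=\{|\arg t|\le\theta\}$. In these sectors and on the real axis, $|f_n|\le Cw_n^3e^{-\delta|t|}$.*

### B. Vanishing of the amplitude function

The pulse need not have discrete harmonics in $z$, so we smear Eq. (7) with a function $\varphi\in C_c^\infty(\mathbb R)$:

$$F_\varphi(\omega)=\sum_n\iint f_n(z,t)\left[\int\varphi(\lambda)J_{\nu(\lambda,\omega)-n}\,e^{-i\lambda z+i\omega t}d\lambda\right]dz\,dt. \tag{8}$$

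**Lemma 2.** *Suppose that $|u_n|\le Ce^{-\kappa|t|}$ with $\kappa\ge\eta$. Then $F_\varphi(\omega)=0$ for every $\varphi$ and all $|\mathrm{Im}\,\omega|<3\kappa/2$.*

*Proof. Step 1: Bessel functions.* Fix $\Theta\in(\pi/2,d\theta)$, so that $\Theta<\pi$. Let $\mathcal D=\{|\arg(\nu-\nu_0)|\le\Theta\}$, with $\nu_0>0$ large. Put $M(\nu)=\Gamma(\nu+1)(\rho/2)^{-\nu}$, which is analytic and nonzero on $\mathcal D$. The Bessel series gives

$$M(\nu)J_{\nu-n}=\sum_{j\ge0}\frac{(-1)^j(\rho/2)^{2j-n}}{j!}\,\frac{\Gamma(\nu+1)}{\Gamma(\nu+1+j-n)}.$$

For $j<n$ the last ratio is a product of at most $n$ factors, each bounded by $|\nu|+n$. For $j\ge n$ its modulus is at most one, since $|\nu+k|\ge1$ on $\mathcal D$ for $k\ge0$. Thus

$$|M(\nu)J_{\nu-n}|\le C^{|n|+1}(|\nu|+|n|)^{|n|},\qquad \sum_nw_n^3|M(\nu)J_{\nu-n}|\le Ce^{C|\nu|^{1/3}}. \tag{9}$$

The second bound uses $(|\nu|+n)^n\le C^n(|\nu|^n+n!)$ and $\sum_{n\ge0}x^{3n}/n!^3\le e^{3x}$.

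Shifting $\nu$ by an integer shows that $J_{\nu-n}$ and its $\nu$-derivative are bounded by $C^{|n|+1}|n|!$ on any compact set of $\nu$. By inequality (A1), the bracket in Eq. (8) then has $L^1(dz)$ norm at most $C^{|n|+1}|n|!\,e^{|t\,\mathrm{Im}\,\omega|}$, locally uniformly in $\omega$. The two bounds on $u_n$ give $|f_n|\le Cw_n^{3/2}e^{-3\kappa|t|/2}$. Hence $F_\varphi$ is analytic in the stated strip.

*Step 2: an analytic function of the channel number.* Let $\varphi$ be supported in a compact interval $I$. For $\lambda\in I$ and $\nu\in\mathcal D$, let $\Omega(\lambda,\nu)$ be the root of $\nu(\lambda,\omega)=\nu$ that is asymptotic to a positive multiple of $\nu^{1/d}$. For large $\nu_0$ it is analytic in $\nu$ and real for real $\nu$. It satisfies

$$|\arg\Omega|\le\theta,\qquad|\Omega|\le C|\nu|^{1/d},\qquad|\partial_\lambda\Omega|\le1.$$

Let $\mathcal C$ be the contour formed by $[-T,T]$ and the two upward rays $T+e^{i\theta}\mathbb R_+$ and $-T+e^{i(\pi-\theta)}\mathbb R_+$. Define

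$$E_\nu(z,t)=\int\varphi(\lambda)e^{-i\lambda z+i\Omega(\lambda,\nu)t}d\lambda,\qquad \Phi_\varphi(\nu)=\sum_nJ_{\nu-n}\int_{\mathcal C}dt\int dz\,f_nE_\nu .$$

Since $2\theta<\pi$, we have $|e^{i\Omega t}|\le e^{T|\Omega|}$ on $\mathcal C$. By (A1), the $L^1(dz)$ norm of $E_\nu$ is at most $C(1+|t|)e^{C|\nu|^{1/d}}$ there. Lemma 1 and Eq. (9) show that $\Phi_\varphi$ is analytic in $\mathcal D$, with

$$|M(\nu)\Phi_\varphi(\nu)|\le Ce^{C|\nu|^{1/2}}. \tag{10}$$

If $\mathrm{Im}\,\nu$ is bounded and $\mathrm{Re}\,\nu$ is large, then $\mathrm{Re}\,\Omega>0$ and $\mathrm{Im}\,\Omega$ is small. For such $\nu$ the contour $\mathcal C$ can be deformed back to the real axis.

*Step 3: zeros.* For a large integer $m$, Eq. (5) and integration by parts give

$$\Phi_\varphi(m)=\iint g_mE_m\,dz\,dt=\iint c_m\,[\,i\partial_z-P(-i\partial_t)-\gamma m\,]E_m\,dz\,dt=0,$$

because $\lambda-P(\Omega)-\gamma m=0$. This is the statement that the $m$th line is dark.

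On $\mathcal D$ we have $\mathrm{Re}\,\nu^{1/2}\ge|\nu|^{1/2}\cos(\Theta/2)$. By Eq. (10), the function $M\Phi_\varphi e^{-C'\nu^{1/2}}$ is therefore bounded for large $C'$. The map $\nu\mapsto(\nu-\nu_0)^{\pi/2\Theta}$ takes $\mathcal D$ to the right half-plane, and takes the zeros to positive points $\zeta_m\sim m^{\pi/2\Theta}$.

Blaschke's theorem [16] states that the zeros of a nonzero bounded analytic function in this half-plane satisfy $\sum\mathrm{Re}\,\zeta_m/(1+|\zeta_m|^2)<\infty$. Here the sum diverges, since $\pi/2\Theta<1$. Therefore $\Phi_\varphi\equiv0$ for every $\varphi$ supported in $I$.

*Step 4: return to fixed frequency.* For large real $\omega$, the numbers $\nu(\lambda,\omega)$ with $\lambda\in I$ lie inside a circle of fixed radius far out in $\mathcal D$. Apply Cauchy's formula on this circle to $J_{\nu-n}e^{i\Omega(\lambda,\nu)t}$. It gives

$$F_\varphi(\omega)=\frac1{2\pi i}\oint\Phi_{\varphi_\nu}(\nu)\,d\nu=0,\qquad\varphi_\nu(\lambda)=\frac{\varphi(\lambda)}{\nu-\nu(\lambda,\omega)}.$$

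By analyticity, $F_\varphi$ vanishes throughout the strip. ∎

### C. Disappearance of the exponential tails

Suppose that $|u_n|\le Ce^{-\kappa|t|}$ with $\kappa\ge\eta$. Take two Green functions of the form (A2), built on the same partition of unity:

- $G$, with all its integration lines in $\kappa/2<-\mathrm{Im}\,\omega<\kappa$;
- $G^\sharp$, with all its lines in $5\kappa/4<-\mathrm{Im}\,\omega<4\kappa/3$.

Lemma A gives $c_m=(e^{i\gamma mz}G)*g_m$. We claim that $G$ can be replaced by $G^\sharp$.

The terms with $j=0$ coincide, since for large $|\lambda|$ no root lies between the two lines. For $j\ge1$, the difference of the two convolutions is a constant times

$$\oint d\omega\,e^{-i\omega t}\sum_n\iint f_n(z',t')\left[\int\chi_j(\lambda-\gamma m)\frac{J_{m-n}\,e^{i\lambda(z-z')+i\omega t'}}{\nu(\lambda,\omega)-m}\,d\lambda\right]dz'dt'.$$

The contour is a long rectangle with horizontal sides on the two lines, and the denominator does not vanish on it. At each point of the contour, apply Lemma 2 with $\varphi=\chi_j(\lambda-\gamma m)e^{i\lambda z}/[\nu(\lambda,\omega)-m]$. This allows us to replace

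$$\frac{J_{m-n}}{\nu-m}\quad\text{by}\quad\frac{J_{m-n}-J_{\nu-n}}{\nu-m}.$$

The new quotient is entire in $\nu$ and obeys the bounds of Step 1. The integrand is now analytic inside the rectangle, so the integral vanishes.

Thus Eq. (A5) holds with $G^\sharp$. Together with (A3) and $|f_n|\le Ce^{-3\kappa|t|}$, it yields $|u_n|\le Ce^{-5\kappa t/4}$ for $t\ge0$. Lines in the upper half-plane give the corresponding bound for $t\le0$.

We start from $\kappa=\eta$, iterate, and combine the result with $|u_n|\le Cw_n$. This gives

$$|u_n(z,t)|\le C_\kappa w_n^{1/2}e^{-\kappa|t|}\quad\text{for every }\kappa>0. \tag{11}$$

### D. A pulse without tails is zero

For $b>0$ consider

$$\mathcal G_b(\lambda,t)=\frac1{2\pi}\int_{\mathrm{Im}\,\omega=-b}\frac{e^{-i\omega t}\,d\omega}{\lambda-P(\omega)}. \tag{12}$$

It is defined for all but finitely many real $\lambda$. Uniformly in these $\lambda$,

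$$|\mathcal G_b(\lambda,t)|\le\epsilon(b)e^{-bt},\qquad\epsilon(b)\to0\ \text{ as }b\to\infty .$$

Indeed, for $|\lambda|>R$ it is a sum of at most $d$ residues, each bounded by $CR^{-1+1/d}e^{-bt}$ independently of $b$. For $|\lambda|\le R$, direct integration gives $O(b^{1-d})e^{-bt}$.

Choose a real $\zeta\in C_c^\infty$ with $\int\zeta^2=1$, and put $y_n=L^{-1/2}\zeta(z/L)u_n$. It solves Eq. (4) with $f_n$ replaced by

$$\alpha|u_n|^2y_n-iL^{-3/2}\zeta'(z/L)u_n.$$

Pass to the Wannier–Stark basis and take the Fourier transform in $z$. By Eq. (11), the resulting ordinary differential equations are solved by convolution with $\mathcal G_b(\lambda-\gamma m,\cdot)$.

Let $\|y(t)\|^2=\sum_n\int|y_n|^2dz$ and $Q_L=\sup_te^{bt}\|y(t)\|$, which is finite. The Plancherel identity and the Minkowski inequality give

$$Q_L\le\epsilon(b)\left(AQ_L+C_b/L\right),\qquad A=|\alpha|\int\sup_{n,z}|u_n|^2dt .$$

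Fix $b$ so that $\epsilon(b)A\le1/2$. Then $Q_L\to0$ as $L\to\infty$.

On the other hand, energy conservation gives $\int\|y(t)\|^2dt=\mathcal E$ for every $L$. The integrand is at most $e^{-2\eta|t|}\sum a_n^2$. By dominated convergence $\mathcal E=0$, and hence $u\equiv0$.

### E. Finite propagation distances

Bloch-periodic solutions extend to negative $z$ by Eq. (3). It remains to prove the last assertion of Theorem 2, which also covers solutions given only for $z\ge0$.

Suppose that solutions of energy at least $\mathcal E_0$ obey one envelope on arbitrarily long intervals. Center these intervals at $z=0$. For a fixed smooth cutoff $\zeta(z)$, Eq. (4) gives $|\mathcal L(\zeta u_n)|\le C_ne^{-\eta|t|}$ uniformly along the sequence.

By Lemma A, $\zeta u_n$ is then a finite sum of terms $e^{-b_jt}(k_j*p_j)$, where $k_j\in L^1(\mathbb R^2)$ is fixed and $p_j$ is uniformly bounded. The sequence is therefore locally equicontinuous. A subsequence converges locally uniformly to a solution that obeys Eq. (2) for all real $z$. By dominated convergence its energy is at least $\mathcal E_0$, contradicting Sec. III D. This proves Theorem 2. ∎

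## IV. Radiation in the presence of high-order dispersion

The third-order law used in [4] is $\beta=-\omega^2/2-\beta_3\omega^3/3$. Define

$$s^2=\frac{1-4\beta_3v}{4\beta_3^2}.$$

When $s^2>0$, the two linear waves that travel with the pulse are detuned by $\pm s$ from the zero-dispersion frequency.

**Theorem 3.** *Equation (1) has no nonzero radiationless solution in each of the following cases.*

*(a) $d=4$ and $\beta''$ does not change sign. The pulse and the parameters $v,\eta$ are arbitrary.*

*(b) The dispersion is of third order and $s^2<8\eta^2/3$. The dependence on $z$ is arbitrary.*

*(c) The dispersion is of third order, the pulse is Bloch-periodic, and*

$$s^2<\tfrac49\left(h/|\beta_3|\right)^{2/3}. \tag{13}$$

*Here $K$ and $\eta$ are arbitrary.*

*In cases (a) and (c) there are no nonzero Bloch-periodic solutions of finite energy and duration.*

*Proof.* By Theorem 2 and Appendix C, it suffices to check (S).

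(a) After a real shift of frequency to $\xi=x+iy$, we can write $P=p(\xi^4+2A\xi^2+4B\xi)+\text{const}$ with $A\ge0$. Let $x_0$ be the real zero of $x^3+Ax+B$. For $y\ne0$, the condition $\mathrm{Im}\,P=0$ reads

$$xy^2=(x-x_0)(x^2+xx_0+x_0^2+A).$$

If $x\ne x_0$, the last factor is positive, so $x(x-x_0)>0$. Moreover,

$$3(x^2+xx_0+x_0^2)-x(x-x_0)=2(x+x_0)^2+x_0^2\ge0.$$

Hence $|x-x_0|\le\sqrt3\,|y|<|y|\cot(\pi/8)$, which is (S).

(b) With $\xi=\omega+1/(2\beta_3)=x+iy$, we have $P=P_0-\beta_3(\xi^3-3s^2\xi)/3$. The nonreal points at which $P$ is real satisfy $x^2=s^2+y^2/3$. For $|y|\ge\eta$ the hypothesis gives $x^2<3y^2$. This is (S), since $\cot(\pi/6)=\sqrt3$.

(c) By (b) we may take $s>0$. The nonreal points at which $P$ is real form two branches,

$$x=\pm s\cosh\phi,\qquad|y|=\sqrt3\,s\sinh\phi,\qquad P=P_0\pm\tfrac23\beta_3s^3\cosh3\phi,\qquad\phi>0 .$$

Condition (S) holds if the intervals $(x-\sqrt3|y|,\,x+\sqrt3|y|)$ belonging to the points with $P\in\Lambda$ have a common point. On each branch these intervals are nested and grow with $\phi$. So only the smallest values $\phi_\pm$ with $P\in\Lambda$ on the two branches matter. Their intervals intersect exactly when

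$$\cosh\phi_++\cosh\phi_-<3(\sinh\phi_++\sinh\phi_-),$$

that is, when $\phi_++\phi_->\ln2$.

Suppose instead that $\phi_++\phi_-\le\ln2$. The two values of $P$ are distinct points of $\Lambda$, so

$$h\le\tfrac23|\beta_3|s^3(\cosh3\phi_++\cosh3\phi_-)\le\tfrac23|\beta_3|s^3(1+\cosh\ln8)=\tfrac{27}8|\beta_3|s^3 .$$

This contradicts Eq. (13). ∎

For a pulse at rest, Eq. (13) becomes $h>27/(64\beta_3^2)$. The simulations of [4] use $\beta_3=0.45$ and $\gamma=5$, for which the right-hand side is less than $2.09$. Pulses at rest with the Bloch period ($h=5$) or twice that period ($h=2.5$) are thus excluded at every power. For the Bloch period, the exclusion extends to all $v\ge-0.44$.

Condition (13) is a condition of proximity to the zero-dispersion point, which is the regime proposed for experiments in [4].

## V. Conclusion

The resonance condition of [4] locates the lines that a Bloch-oscillating pulse can emit. The present work shows that these lines cannot all be dark. Their amplitudes sample one analytic function so densely that the vanishing of all of them forces the pulse itself to vanish. For quadratic dispersion, and for fourth-order dispersion with curvature of one sign, this excludes every exponentially localized solution at every power.

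Two questions remain open. Third-order dispersion outside cases (b) and (c) of Theorem 3 is not settled, because the tails need not be analytic in sufficiently wide sectors. Also, the distance $Z_*$ is obtained by compactness, so no decay rate follows. The theorems are compatible with the long lifetimes seen in [3,4].

## Appendix A: Green function

Let $\|\cdot\|_1$ denote the $L^1(dz)$ norm. We use the Carlson–Beurling inequality for the inverse Fourier transform of a function $k(\lambda)$,

$$\|\check k\|_1^2\le C\|k\|_2\|k'\|_2 . \tag{A1}$$

For large real $|\lambda|$, the roots $\omega_k$ of $P(\omega)=\lambda$ are simple and of size $|\lambda|^{1/d}$, and $|P'(\omega_k)|$ is of size $|\lambda|^{1-1/d}$. Each root is either real or has argument tending to a multiple of $\pi/d$ other than $0$ and $\pi$.

Fix $0<b<b'$ and choose a finite smooth partition of unity $\{\chi_j(\lambda)\}$ as follows.

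- The function $\chi_0$ vanishes for $|\lambda|\le R$, where $R$ is so large that the nonreal roots for $|\lambda|\geq R$ have $|\mathrm{Im}\,\omega|>b'$.
- The other $\chi_j$ have small compact supports.
- For each $j$ there is $b_j\in(b,b')$ such that no root with $\lambda\in\mathrm{supp}\,\chi_j$ lies on $\mathrm{Im}\,\omega=-b_j$.

Such a partition exists by continuity of the roots and compactness. With Eq. (12), set

$$G=\sum_jG_j,\qquad G_j(z,t)=\frac1{2\pi}\int\chi_j(\lambda)\,\mathcal G_{b_j}(\lambda,t)\,e^{i\lambda z}d\lambda. \tag{A2}$$

**Lemma A.** *Each $e^{b_jt}G_j$ belongs to $L^1(\mathbb R^2)$, and*

$$\|G(\cdot,t)\|_1\le Ce^{-bt}\ \ (t>0),\qquad\|G(\cdot,t)\|_1\le Ce^{b'|t|}\ \ (t<0). \tag{A3}$$

*If $\mathcal Lc=g$ and both $e^{b'|t|}c$ and $e^{b'|t|}g$ are bounded, then $c=G*g$, with convolution in $(z,t)$.*

*Proof.* For $j\ge1$, inequality (A1) gives $\|G_j\|_1\le Ce^{-b_jt}$. The line can be moved slightly in either direction, which gives integrability.

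For $j=0$, the function $\mathcal G_{b_0}$ is a sum of residues $\pm ie^{-i\omega_kt}/P'(\omega_k)$. For $t>0$ the sum runs over the roots in the open lower half-plane, and for $t<0$ over the others. Split $\chi_0$ smoothly into dyadic pieces $|\lambda|\sim2^l$ and use $d\omega_k/d\lambda=1/P'(\omega_k)$. By (A1), each piece has norm at most

$$C\,2^{-l(1-1/d)}\,(1+2^{l/d}|t|)^{1/2}\sup|e^{-i\omega_kt}|. \tag{A4}$$

The series converges for $d\ge2$. The supremum is at most $e^{-b't}$ for $t>0$, and at most one for $t<0$. This proves the bounds.

Finally, $\mathcal LG_j=\check\chi_j(z)\delta(t)$. After $c$ is mollified, all its derivatives obey the same weighted bound as $c$. Integrability of $e^{b_jt}G_j$ then justifies $G_j*\mathcal Lc=(\mathcal LG_j)*c$. Sum over $j$ and remove the mollifier. ∎

Applying the lemma to $e^{-i\gamma mz}c_m$ and returning to the fiber basis gives

$$u_n=\sum_k(U_{nk}G)*f_k,\qquad U_{nk}(z)=\sum_mJ_{m-n}J_{m-k}e^{i\gamma mz}. \tag{A5}$$

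For $A,B>0$, the binomial theorem and a direct bound on the terms with $k$ outside the range from $0$ to $n$ give

$$\sum_k\frac{A^{|n-k|}}{|n-k|!}\,\frac{B^{|k|}}{|k|!}\le3e^{AB}\,\frac{(A+B)^{|n|}}{|n|!}. \tag{A6}$$

Since $|J_j|\le(\rho/2)^{|j|}/|j|!$, it follows that $|U_{nk}|\le CW_{n-k}$, where $W_j=\rho^{|j|}/|j|!$.

## Appendix B: Proof of Lemma 1

It suffices to treat $t\ge0$, since the reflection $t\to-t$ preserves (S).

*Choice of constants.* By the root asymptotics and compactness, (S) holds with a margin. More precisely, there are $\theta'\in(\pi/2d,\pi/d)$, $b\in(\eta/2,\eta)$ and a neighborhood of $\Lambda$ containing all large $|\lambda|$, such that for $\lambda$ in this neighborhood

$$|\mathrm{Re}\,\omega_k|<|\mathrm{Im}\,\omega_k|\cot\theta'\quad\text{whenever }|\mathrm{Im}\,\omega_k|\ge b .$$

Fix $\theta\in(\pi/2d,\theta')$ and $b'\in(b,\eta)$, and construct $G$. In the Bloch-periodic case, omit the $\chi_j$ whose supports miss $\Lambda$, since they do not contribute to Eq. (A5). The remaining supports can be taken inside the above neighborhood.

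*Decay in $n$.* Let $x_n=\sup_{z,t}e^{b|t|}|u_n|\le a_n$. Equations (A3) and (A5), with their reflected versions, give

$$x_n\le C\sum_kW_{n-k}\,x_k^3 . \tag{B1}$$

Put $X(N)=\sup_{|n|\ge N}x_n$, which tends to zero. Splitting the sum at $|k|=N$ shows that a suitable constant multiple $Y$ of $X$ satisfies

$$Y(2N)\le\max\{Y(N)^3,\ e^{-N\ln N+CN}\}.$$

The function $\varrho(N)=-\ln Y(N)/(N\ln N)$ therefore obeys $\varrho(2N)\ge\min\{5\varrho(N)/4,\,2/5\}$ for all real $N\ge N_0$. For large $N_0$ it has a positive lower bound on $[N_0,2N_0]$. Hence $\varrho(N)\ge2/5$ for all large $N$, and so $x_k^3\le C/|k|!$. Substituting this into (B1) and using (A6) gives $x_n\le Cw_n$. Also, (A6) gives $\sum_kW_{n-k}w_k^3\le Cw_n$.

*Continuation of the kernel.* Put $\mu(t)=\mathrm{Re}\,t-|\mathrm{Im}\,t|\cot\theta'$. On $\Sigma$, the function $\mu(t)$ is bounded below by a positive multiple of $|t|$.

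For $t>0$ and $j\ge1$, close the integration line into a bounded contour in the region $\mathrm{Im}\,\omega<-b$, $|\mathrm{Re}\,\omega|<|\mathrm{Im}\,\omega|\cot\theta'$. On this contour $|e^{-i\omega t}|\le e^{-b\mu(t)}$ for all $t\in\Sigma$. For $j=0$, use (A4), in which the supremum is now at most $e^{-b'\mu(t)}$. Thus $G$ continues analytically from $t>0$ to $\Sigma$, with

$$\|G(\cdot,t)\|_1\le Ce^{-b\mu(t)}.$$

*Continuation of the pulse.* Write $H_{nk}(t)$ for convolution in $z$ with $U_{nk}G(\cdot,t)$. For $t\ge T$, Eq. (A5) reads

$$u_n(t)=\sum_k\left[\int_{-\infty}^TH_{nk}(t-s)f_k(s)\,ds+\int_T^tH_{nk}(t-s)f_k(s)\,ds+\int_0^\infty H_{nk}(-s)f_k(t+s)\,ds\right]. \tag{B2}$$

Regard the first term as given. For $t\in T+\Sigma$, take the second integral along the straight segment. In the last two terms put $f_k(z,t)=\alpha\,u_k(z,t)^2\,\overline{u_k(z,\bar t)}$, which is analytic in $t$ whenever $u_k$ is.

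We work with sequences that are continuous on $\mathbb R\times(T+\Sigma)$ and analytic in $t$ in the interior, with the norm

$$\|u\|=\sup_{n,z,t}\,w_n^{-1}e^{b\mu(t)}|u_n(z,t)| .$$

The first term of (B2) has norm bounded independently of $T$. In the second term, $\mu(t)=\mu(t-s)+\mu(s)$. In the third, $\mu(t+s)=\mu(t)+s$ and $b'<3b$. Each of the last two terms therefore has norm at most $Ce^{-2bT}\|u\|^3$. On a ball of radius $R_0$, their Lipschitz constant is at most $Ce^{-2bT}R_0^2$.

For large $R_0$ and then large $T$, Eq. (B2) defines a contraction of this ball. The same estimates hold on the real half-line, where the original pulse lies in the ball. By uniqueness there, the fixed point is its analytic continuation. The stated bound on $f_n$ follows. ∎

## Appendix C: Bloch-periodic pulses of finite energy and duration

For a Bloch-periodic solution, let $r_n(t)$ be the $H^1(0,Z)$ norm of $u_n(\cdot,t)$, and put $r^2=\sum_nr_n^2$. We say that the pulse has *finite energy and duration* if $r$ is bounded and

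$$\int(1+|t|)^{d-1}r(t)^2dt<\infty .$$

For $d\le3$ it is enough that the zeroth and second moments of $r^2$ be finite. We show that Eq. (2) then holds for some $\eta>0$.

Since $\Lambda$ is discrete, there is $\eta>0$ such that all nonreal roots of $P(\omega)\in\Lambda$ have $|\mathrm{Im}\,\omega|>2\eta$. The residue formula gives $|\mathcal G_{2\eta}(\lambda,t)|\le Ck(t)$ uniformly in $\lambda\in\Lambda$, where

$$k(t)=e^{-2\eta t}\ \ (t>0),\qquad k(t)=(1+|t|)^{d-1}\ \ (t<0).$$

Each $z$-harmonic of $c_m$ equals the convolution of the corresponding harmonic of $g_m$ with the appropriate $\mathcal G_{2\eta}$. Indeed, their difference is a polynomially bounded solution of the homogeneous equation, so it contains only real frequencies. It is also the sum of an $L^2$ function and a function that vanishes at $+\infty$. It must therefore be zero.

The $H^1$ norm of $f_n$ is at most $Cr_n^3$. Minkowski's inequality now gives

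$$r\le C\,k*r^3,\qquad r_n\le C\sum_lW_{n-l}\,k*r_l^3 . \tag{C1}$$

Let $p_N(t)=e^{\eta\min(t,N)}$. For $t\ge0$ we have $p_N(t)k(t-s)\le(1+|s|)^{d-1}p_N(s)$. Choose $T$ so that the integral of $(1+s)^{d-1}r^2$ over $s>T$ is sufficiently small. The first inequality in (C1) then yields

$$\sup_{t\ge T}p_Nr\le C_T+\tfrac12\sup_{t\ge T}p_Nr,$$

with $C_T$ independent of $N$. Letting $N\to\infty$ and reflecting $t$, we obtain $r\le Ce^{-\eta|t|}$.

The second inequality in (C1) and its reflection then give

$$e^{\eta|t|}r_n(t)\le C\sum_lW_{n-l}\int e^{2\eta|s|}r_l(s)^3ds .$$

The right-hand side is summable in $n$, because $\sum_lr_l^3\le r^3$. Since $|u_n|\le Cr_n$, Eq. (2) follows. ∎
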